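\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\vw}{\mathbf{v}}
\newcommand{\uw}{\mathbf{u}}
\newcommand{\nw}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Signed sectors and the Gauss image of a polyhedral vertex star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The angle deficit at a vertex of an embedded polyhedral surface is the algebraic area enclosed by the normals of the surrounding faces. For non-convex vertices, this was proved by Banchoff and G\"unther with the help of critical point indices. We give a shorter proof by writing down the winding number of the Gauss image explicitly. It is the indicator function of one side of the vertex star plus one signed spherical sector for each edge and each face. When this formula is integrated, the dihedral angles cancel and the angle deficit remains. The argument needs no general position and applies unchanged to non-convex and to coplanar faces.

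\vspace{1ex}
\noindent
\textbf{2020 Mathematics Subject Classification:} 52B70.

\vspace{1ex}
\noindent
\textbf{Keywords:} Polyhedral surface, angle deficit, Gauss image, winding number, Theorema Egregium.
\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

On a smooth surface in Euclidean three-space, the total Gaussian curvature of a region is the signed area covered by its unit normals. On a polyhedral surface, curvature sits at the vertices and is measured by the angle deficit, and the normals of the faces around a vertex span a closed spherical polygon, the Gauss image. For a convex corner, it is classical that the area of this polygon is the angle deficit \cite{A05}. P\'olya asked about the non-convex case in \cite{P54}. There, the Gauss image may cross itself, so its area has to be counted with winding numbers, and on the sphere a curve determines these only up to an additive integer. Banchoff and G\"unther \cite{BG19} fixed this integer by deforming the vertex star into a convex corner, and proved that the resulting algebraic area is always the angle deficit.

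Their proof, which is also sketched in \cite{GJP16}, is the only complete one that we know. It passes through the critical point index of \cite{B67,B70}. Two descriptions of the index are shown to agree, the index is integrated over the sphere, and an analysis of its jumps identifies it with the sum of the winding numbers at two antipodal points. The existence of the winding number is deduced from the topology of the space of vertex stars, and non-triangular faces are reached by a limit.

In Section~\ref{sec:main}, we replace these steps by one formula. The vertex star cuts a simple polygon out of the unit sphere. We join this polygon to the Gauss image by a zigzag of quarter circles. The zigzag bounds sectors of hemispheres whose signed areas are the face angles and the exterior dihedral angles. Adding these sectors with suitable signs to one side of the simple polygon gives the winding number. In this way, we never have to look at the shape of a non-convex Gauss image. We use only the area formula for a simple spherical polygon and, for the normalization, two elementary facts about convex cones.

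The construction has classical relatives. For a convex cone, the sectors belong to the tiling of space by sums of faces and their normal cones, which underlies angle-sum relations of McMullen \cite{M75}; see also \cite[Fact~7.1]{MT14}. Our formula is a signed version of this tiling. For smooth spherical curves and fronts, the dual curve is the equidistant at distance $\pi/2$, and Arnold \cite{A95} relates areas and lengths under this duality by means of two-chains and the Gauss-Bonnet formula. Our argument can be read as an elementary polygonal counterpart. A different signed curvature for non-convex vertices, defined without the polygon of normals, is the additive extension of the outer angle discussed by Schneider \cite{S17}. Our contribution is the observation that the signed tiling is exactly the winding number of \cite{BG19}, and the resulting proof.

Section~\ref{sec:complements} contains two complements. We verify the uniqueness that is presupposed in the definition of the winding number, and we show what the formula gives for vertex stars with self-intersections. The further results of \cite{BG19} on the normal degree and on the shapes of Gauss images are not treated here.

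\section{Signed sectors and discrete Gaussian curvature}\label{sec:main}

This section is devoted to Theorem~\ref{th:egregium}. We fix the notation and state the theorem in Section~\ref{sec:notation}, introduce the sectors in Section~\ref{sec:sectors}, and finish the proof in Section~\ref{sec:proof}.

\subsection{Vertex stars, winding numbers, and the main theorem}\label{sec:notation}

Let $\vw$ be a vertex of an oriented polyhedral surface embedded in $\mathbb{R}^3$. We place $\vw$ at the origin. Its \textit{star} consists of the incident faces $f_1,\ldots,f_n$, listed counterclockwise with indices modulo $n$. Let $\nw_k$ be the unit normal of $f_k$, let $\alpha_k\in(0,2\pi)$ be its angle at $\vw$, and let $\uw_k$ be the unit vector along the edge between $f_{k-1}$ and $f_k$. Reflex angles and coplanar neighbors are allowed. Rotations follow the right-hand rule, and left and right on the unit sphere $S^2$ are seen from outside.

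Rotating $\uw_k$ about $\nw_k$ through the angle $\alpha_k$ traces the great circle arc $a_k$ of directions in $f_k$. It ends at $\uw_{k+1}$, and $\nw_k$ is the pole on its left. Since the star is embedded, the arcs $a_k$ form a simple closed polygon $W$. We denote by $U$ the region to the left of $W$, and by $\theta_k\in(-\pi,\pi)$ the angle by which $W$ turns to the left at $\uw_k$. This is a signed exterior dihedral angle of the star.

The rotation about $\uw_k$ through $\theta_k$ takes the incoming direction of $W$ to the outgoing one, and hence the left pole $\nw_{k-1}$ to the left pole $\nw_k$. As $|\theta_k|<\pi$, it moves $\nw_{k-1}$ along the shorter great circle arc $b_k$ from $\nw_{k-1}$ to $\nw_k$, which is a point if $\theta_k=0$.

\begin{definition}
The \textit{Gauss image} $g$ of the star is the oriented closed polygon formed by $b_1,\ldots,b_n$. The \textit{discrete Gaussian curvature} is the angle deficit $K(\vw):=2\pi-\sum_k\alpha_k$.
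\end{definition}

We call $\vw$ a \textit{convex corner} if its star, with either orientation, bounds a convex cone containing no line. A \textit{deformation} is a family of embedded stars in which the $\uw_k$, $\nw_k$, and $\alpha_k$ depend continuously on a parameter $t\in[0,1]$. Cutting a face along a ray from $\vw$ changes none of $W$, $g$, and $K(\vw)$, and we regard the result as the same star. The following definition is that of \cite[Section~2.4]{BG19}.

\begin{definition}
The \textit{winding number} is the unique rule that assigns an integer $w(\xi)$ to each embedded star and each $\xi\in S^2\setminus g$ in such a way that:
\begin{enumerate}
\item $w$ is locally constant on $S^2\setminus g$;
\item $w$ drops by one for each arc of $g$ that is crossed from its left to its right;
\item $w(\xi)$ stays constant during any deformation in which $g$ avoids $\xi$;
\item for a convex corner, $w$ is one on the smaller side of $g$ and zero on the larger side.
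\end{enumerate}
The \textit{algebraic area} of $g$ is $\int_{S^2}w(\xi)\,d\xi$.
\end{definition}

We will not assume that such a rule exists, but construct it. Uniqueness only requires that every star can be deformed into a convex corner. For completeness, we check this in Section~\ref{sec:unique}.

\begin{theorem}[Banchoff and G\"unther {\cite[Theorem~2]{BG19}}]\label{th:egregium}
For every embedded polyhedral vertex star,
\[\int_{S^2}w(\xi)\,d\xi=K(\vw).\]
\end{theorem}

We will need the classical formula for the area of a simple spherical polygon,
\begin{equation}\label{eq:girard}
\area(U)=2\pi-\sum_k\theta_k,
\end{equation}
see for example \cite[Section~4-5]{C76}. To recall its proof, triangulate the disk $U$ by small geodesic triangles, using $p$ interior and $q$ boundary vertices. By Euler's formula, there are $2p+q-2$ triangles. Their angles add up to $2\pi p+\pi q-\sum_k\theta_k$, and by Girard's theorem the area of each is its angle sum minus $\pi$.

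\subsection{Sectors between the vertex star and its Gauss image}\label{sec:sectors}

A \textit{step function} is an integer-valued function $h$ that is defined and locally constant on the complement of finitely many great circle arcs in $S^2$. Cut these arcs so that they meet only at endpoints, and orient them arbitrarily. The \textit{boundary} $\partial h$ is their formal sum, each arc being weighted by the value of $h$ on its left minus the value on its right. As usual, an arc is identified with the sum of its pieces, and reversing an arc changes its sign. The operator $\partial$ is linear, and $h$ extends to a locally constant function on the complement of the arcs of non-zero weight.

For example, the indicator function of $U$ satisfies $\partial\one_U=W=\sum_k a_k$. Properties (i) and (ii) say precisely that $\partial w=g=\sum_k b_k$.

\begin{definition}
For orthogonal $p,x\in S^2$, let $[p,x]$ be the quarter circle from $p$ to $x$. Rotate it about $p$ through an angle $\varphi\in(-2\pi,2\pi)$. The \textit{signed sector} $\sigma(p,x,\varphi)$ is the step function that equals $\sgn\varphi$ on the region swept out and zero elsewhere.
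\end{definition}

\begin{lemma}\label{lem:sector}
Let $\gamma$ be the arc traced by $x$ during this rotation, and let $y$ be its endpoint. Then,
\[\int_{S^2}\sigma(p,x,\varphi)=\varphi\qquad\text{and}\qquad\partial\sigma(p,x,\varphi)=[p,x]+\gamma+[y,p].\]
\end{lemma}
\begin{proof}
The region swept out is the fraction $|\varphi|/2\pi$ of a hemisphere, so its area is $|\varphi|$. It lies to the left of the loop $[p,x]+\gamma+[y,p]$ if $\varphi>0$ and to the right if $\varphi<0$. Either way, the value on the left exceeds the value on the right by one. If $\varphi=0$, both equations read $0=0$.
\end{proof}

We attach one sector to each face and one to each edge of the star, see Figure~\ref{fig:zigzag}:
\[F_k:=\sigma(\nw_k,\uw_k,\alpha_k),\qquad E_k:=\sigma(\uw_k,\nw_{k-1},\theta_k).\]

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \x in {0,3,6}{
  \fill[black!10] (\x,0)--(\x+3,0)--(\x+1.5,2)--cycle;
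  \draw (\x,0)--(\x+1.5,2)--(\x+3,0);
  \fill (\x+1.5,2) circle (2pt);}
\foreach \x in {0,3,6,9}{\fill (\x,0) circle (2pt);}
\draw[very thick,->] (-0.6,0)--(9.8,0) node[right]{$W$};
\draw[very thick,->] (-0.6,2)--(9.8,2) node[right]{$g$};
\node[below] at (0,-0.05){$\uw_{k-1}$};
\node[below] at (3,-0.05){$\uw_k$};
\node[below] at (6,-0.05){$\uw_{k+1}$};
\node[below] at (9,-0.05){$\uw_{k+2}$};
\node[above] at (1.5,2.05){$\nw_{k-1}$};
\node[above] at (4.5,2.05){$\nw_k$};
\node[above] at (7.5,2.05){$\nw_{k+1}$};
\node[below] at (4.5,0){$a_k$};
\node[above] at (3,2){$b_k$};
\node at (1.5,0.65){$F_{k-1}$};
\node at (4.5,0.65){$F_k$};
\node at (7.5,0.65){$F_{k+1}$};
\node at (3,1.35){$E_k$};
\node at (6,1.35){$E_{k+1}$};
\end{tikzpicture}
\caption{Schematic view of the sectors. Each slanted segment is a quarter circle. On the sphere, the sectors may overlap}\label{fig:zigzag}
\end{figure}

\begin{proposition}\label{prop:formula}
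The step function
\begin{equation}\label{eq:formula}
m:=\one_U+\sum_k E_k-\sum_k F_k
\end{equation}
satisfies $\partial m=g$ and $\int_{S^2}m=K(\vw)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sector},
\[\partial E_k=[\uw_k,\nw_{k-1}]+b_k+[\nw_k,\uw_k],\qquad \partial F_k=[\nw_k,\uw_k]+a_k+[\uw_{k+1},\nw_k].\]
The same quarter circles occur in $\sum_k\partial E_k$ and in $\sum_k\partial F_k$. Hence, $\partial m=W+g-W=g$. By Equation~(\ref{eq:girard}) and Lemma~\ref{lem:sector},
\[\int_{S^2}m=\Big(2\pi-\sum_k\theta_k\Big)+\sum_k\theta_k-\sum_k\alpha_k=K(\vw).\qedhere\]
\end{proof}

\begin{example}
Let $e_1,e_2,e_3$ be the standard basis. The edge directions $e_1,-e_3,e_2,-e_1,e_3,-e_2$ span a monkey saddle with six right angles, so $K(\vw)=-\pi$. Its normals $e_2,e_1,e_3,e_2,e_1,e_3$ run twice clockwise around the positive octant $O$. The region $U$ consists of $O$ and its three neighboring octants, and every sector is an octant. Three negative edge sectors cover $O$, so $m=1-3=-2$ there. Each neighbor is covered by one positive edge sector and two face sectors, so $m=1+1-2=0$ there. Thus, $m=-2\cdot\one_O$, and its integral is indeed $-\pi$.
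\end{example}

\subsection{Proof of the main theorem}\label{sec:proof}

In view of Proposition~\ref{prop:formula}, all that is left is to see that $m$ is the winding number.

\begin{proof}[Proof of Theorem~\ref{th:egregium}]
Cutting a face splits its sector and adds an edge sector of angle zero, so $m$ depends only on the star. Properties (i) and (ii) hold because $\partial m=g$.

(iii) Consider a deformation in which $g$ avoids $\xi$, and fix a time $t_0$. At this time, choose a closed disk $B$ around $\xi$ that misses $g$, and a point $\eta\in B$ that lies neither on $W$ nor on one of the $2n$ quarter circles. All arcs move continuously, so these conditions persist for $t$ in an interval around $t_0$. During this interval, neither the boundary of $U$ nor that of a sector passes over $\eta$, so every summand of (\ref{eq:formula}) keeps its value at $\eta$. (A sector can change its sign only by collapsing to a quarter circle, and then it does not contain $\eta$.) Moreover, $m(\xi)=m(\eta)$ by (i). Hence, $m(\xi)$ is locally constant in $t$, and therefore constant.

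(iv) For a convex corner, $g$ runs once around the convex polygon cut out by the polar cone, or around its antipode if the normals point inward. This polygon has an area $A\in(0,2\pi)$. Since $\partial m=g$, the function $m$ equals some integer $c$ outside the polygon and $c\pm1$ inside. Integration gives
\[K(\vw)=4\pi c\pm A.\]
The face angles of a convex corner add up to less than $2\pi$ (Euclid, \textit{Elements}, XI.21), so also $K(\vw)\in(0,2\pi)$. This forces $c=0$ and the plus sign, which is (iv).

Thus, $w=m$, and $\int_{S^2}w=K(\vw)$ by Proposition~\ref{prop:formula}.
\end{proof}

\section{Deformations and non-embedded vertex stars}\label{sec:complements}

In Section~\ref{sec:unique}, we justify the word ``unique'' in the definition of the winding number. This concerns the definition alone and uses neither the sectors nor the curvature. In Section~\ref{sec:crossings}, we let the vertex star intersect itself.

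\subsection{Uniqueness of the winding number}\label{sec:unique}

Suppose that two rules satisfy (i)--(iv). By (i) and (ii), they differ by a constant for each star. By (iii), this constant does not change during a deformation, and by (iv), it vanishes for convex corners. So they agree by the following lemma. Its proof is the usual removal of ears from a polygon \cite{Me75}; for triangulations of spherical polygons, see also \cite{BK82}.

\begin{lemma}\label{lem:connected}
Every embedded vertex star can be deformed into a convex corner.
\end{lemma}
\begin{proof}
After cutting faces and perturbing slightly, we may assume that the arcs of $W$ are shorter than $\pi$ and that no great circle contains three vertices. Let $R$ be a side of $W$ of area at most $2\pi$. We claim that diagonals shorter than $\pi$ divide $R$ into $n-2$ convex triangles.

By Equation~(\ref{eq:girard}) applied to $R$, some vertex $y$ has an interior angle less than $\pi$. Let $x,z$ be its neighbors and $T$ the convex triangle $xyz$. If $n=3$, then $R=T$. Otherwise, regard $T$ as a planar triangle by central projection. If an arc of $W$ other than $xy$ and $yz$ meets $T$, it does so in a segment each of whose ends is a vertex of $W$ or lies on $xz$. So if $T$ contains no further vertex, then $xz$ is a diagonal of $R$. If it does, we get a diagonal by joining $y$ to such a vertex that is farthest from the line $xz$. Both resulting pieces have fewer vertices and smaller area, and the claim follows by induction.

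If $n>3$, one of the $n-2$ triangles has two of the $n$ arcs of $W$ as sides. Move their common vertex straight to the midpoint of the third side. The polygon stays simple and becomes an $(n-1)$-gon with one subdivided side. Repeating this, and carrying the subdivision points along, we arrive at a triangle, that is, at a convex corner.
\end{proof}

\subsection{Vertex stars with self-intersections}\label{sec:crossings}

The sectors and the Gauss image are defined whenever $|\theta_k|<\pi$ for all $k$, whether or not $W$ is simple. Only the term $\one_U$ in Equation~(\ref{eq:formula}) needs a substitute. We obtain one by cutting $W$ into simple closed curves, a device that R\o gen \cite{R98} used for the Gauss-Bonnet formula. The result is the part of \cite[Theorem~16]{BG19} that does not depend on a normalization of the winding number.

\begin{proposition}\label{prop:crossings}
Suppose that the only self-intersections of $W$ are $d$ transversal double points, none of which is a vertex. Then, every step function $w$ with $\partial w=g$ satisfies
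\[\int_{S^2}w\equiv K(\vw)+2\pi d\pmod{4\pi}.\]
\end{proposition}
\begin{proof}
At each double point, connect each incoming branch with the outgoing part of the other branch. This changes the number of closed curves by one and creates two corners with opposite turning angles. We end up with $s\equiv d+1\pmod 2$ closed polygons, which become disjoint simple curves when the new corners are rounded off. The gap between two such corners is to the left of one and to the right of the other, so they belong to different curves. Hence, the $s$ polygons are themselves simple.

Let $U_1,\ldots,U_s$ be their left sides and $h:=\sum_j\one_{U_j}$. Then, $\partial h=W$, and $\int_{S^2}h=2\pi s-\sum_k\theta_k$ by Equation~(\ref{eq:girard}). With $h$ in place of $\one_U$, the proof of Proposition~\ref{prop:formula} gives $\partial m=g$ and $\int_{S^2}m=K(\vw)+2\pi(s-1)$. Finally, $w-m$ has no boundary and is therefore an integer constant.
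\end{proof}

\begin{thebibliography}{99}

\bibitem{A05}
A.D. Alexandrov.
\newblock {\em Convex polyhedra}.
\newblock Springer, Berlin, 2005.

\bibitem{A95}
V.I. Arnold.
\newblock The geometry of spherical curves and the algebra of quaternions.
\newblock {\em Russian Math. Surveys}, 50(1):1--68, 1995.

\bibitem{B67}
T.F. Banchoff.
\newblock Critical points and curvature for embedded polyhedra.
\newblock {\em J. Diff. Geom.}, 1:245--256, 1967.

\bibitem{B70}
T.F. Banchoff.
\newblock Critical points and curvature for embedded polyhedral surfaces.
\newblock {\em Amer. Math. Monthly}, 77:475--485, 1970.

\bibitem{BG19}
T.F. Banchoff and F.~G\"unther.
\newblock The Gauss map of polyhedral vertex stars.
\newblock arXiv:1909.09184, 2019.

\bibitem{BK82}
U.~Brehm and W.~K\"uhnel.
\newblock Smooth approximation of polyhedral surfaces regarding curvatures.
\newblock {\em Geom. Dedicata}, 12:435--461, 1982.

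\bibitem{C76}
M.P. do~Carmo.
\newblock {\em Differential geometry of curves and surfaces}.
\newblock Prentice-Hall, Englewood Cliffs, 1976.

\bibitem{GJP16}
F.~G\"unther, C.~Jiang, and H.~Pottmann.
\newblock Smooth polyhedral surfaces.
\newblock arXiv:1703.05318, 2017.

\bibitem{MT14}
M.B. McCoy and J.A. Tropp.
\newblock From Steiner formulas for cones to concentration of intrinsic volumes.
\newblock arXiv:1308.5265, 2013.

\bibitem{M75}
P.~McMullen.
\newblock Non-linear angle-sum relations for polyhedral cones and polytopes.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 78:247--261, 1975.

\bibitem{Me75}
G.H. Meisters.
\newblock Polygons have ears.
\newblock {\em Amer. Math. Monthly}, 82:648--651, 1975.

\bibitem{P54}
G.~P\'olya.
\newblock An elementary analogue to the Gauss-Bonnet theorem.
\newblock {\em Amer. Math. Monthly}, 61:601--603, 1954.

\bibitem{R98}
P.~R\o gen.
\newblock Gauss-Bonnet's theorem and closed Frenet frames.
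\newblock {\em Geom. Dedicata}, 73:295--315, 1998.

\bibitem{S17}
R.~Schneider.
\newblock Polyhedral Gauss-Bonnet theorems and valuations.
\newblock arXiv:1708.05213, 2017.

\end{thebibliography}

\end{document}
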